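\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Time periodic Navier-Stokes flows with arbitrary flux on a time dependent domain under a fast stream or a fast rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations on a periodically moving bounded domain in $\R^3$, with an arbitrary force and arbitrary Dirichlet data of zero total flux. We prove that a time periodic weak solution exists once a sufficiently large constant vector is added to the boundary data, even if this is done only during an arbitrarily short part of each period. We also prove existence, with the boundary data unchanged, in every sufficiently fast rotating frame. Neither symmetry nor smallness of the fluxes is assumed. In particular, Leray's stationary flux problem is solvable up to an additive constant in every smooth bounded domain in $\R^3$. The problem without the stream or the rotation remains open.
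\end{abstract}

\section{Introduction}
Let $\Omega(t)\subset\R^3$ be a smooth bounded domain which moves with period $T>0$, and let $\Gamma_0(t),\dots,\Gamma_K(t)$ be the components of its boundary. We look for $T$-periodic solutions of
\begin{equation}\tag{N-S}
\begin{cases}
\pt_t v-\Delta v+v\cdot\nabla v+\nabla\pi=f,\quad \Div v=0&\text{in }\Omega(t),\\
v=\beta&\text{on }\pt\Omega(t).
\end{cases}
\end{equation}
With the outward unit normal $\nu$, incompressibility forces the general flux condition
\begin{equation}\tag{G.F.C.}
\sum_{k=0}^K\mathcal F_k(t)=0,\qquad\text{where }\ \mathcal F_k(t):=\int_{\Gamma_k(t)}\beta\cdot\nu\,dS.
\end{equation}
The question whether (G.F.C.) is also sufficient for solvability goes back to Leray \cite{Leray}. His method and that of Hopf \cite{Hopf} require each $\mathcal F_k$ to vanish. In three dimensions the question is open even for stationary flows.

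Periodic flows on moving domains were constructed by Morimoto \cite{Mo71} and by Miyakawa and Teramoto \cite{MT}. Kozono and Yanagisawa \cite{KY} decomposed a solenoidal extension of $\beta$ as $h+\rot w$, where the harmonic vector field $h$ is determined by the fluxes, and solved the stationary problem when $\|h\|_{L^3}$ is small. Okabe \cite{Okabe} obtained periodic flows under the same condition. Kanno, Okabe and Ushikoshi \cite{KOU}, whose paper is our starting point, extended this to moving domains by studying how the decomposition depends on $t$.

Without smallness of $h$, two kinds of results are known. The first kind relies on a two-dimensional structure. Amick \cite{Amick} and Morimoto \cite{Mo09} treated stationary and periodic plane flows, respectively, with a mirror symmetry. Korobkov, Pileckas and Russo \cite{KPR} solved the stationary problem for general plane flows and for axisymmetric flows; see Zhang \cite{Zhang} for Lipschitz domains. The second kind concerns small perturbations of exact solutions, as in Morimoto and Ukai \cite{MU} and Fujita and Morimoto \cite{FM}.

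In this paper the moving domain, the force $f$ and the datum $\beta$ with (G.F.C.) are all arbitrary. We show that either of the following removes the restriction on the fluxes.
\begin{itemize}
\item[(S)] \emph{A fast stream.} The problem (N-S) with the boundary value $\beta+c$ has a periodic solution for every sufficiently large constant $c\in\R^3$. It is enough to add $c$ during an arbitrarily short part of each period.
\item[(R)] \emph{A fast rotation.} The problem (N-S) with the Coriolis force $\lambda\,\e\times v$ and the boundary value $\beta$ has a periodic solution for every axis $\e$ and every sufficiently large $|\lambda|$.
\end{itemize}
Neither operation changes the fluxes, so $\|h\|_{L^3}$ may be as large as we please. Both statements also hold for stationary flows. To our knowledge, they are the first existence results for the Dirichlet problem in a general three-dimensional domain in which the fluxes, the remaining boundary data and the force are simultaneously of arbitrary size. We do not settle the case $c=0$ or $\lambda=0$, which is Leray's problem itself.

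After subtracting $c$, both (S) and (R) add to the equation a term $\lambda\A v$ with a skew-symmetric operator $\A$. This term does not appear in the energy balance of a field which vanishes on the boundary. Moreover, for a general extension $b$ of $\beta$, it creates a force $\lambda\A b$ of size $|\lambda|$. To turn it to our advantage we prove two estimates. First, we construct an extension for which the force is only $O(|\lambda|^\alpha)$ with $\alpha<1$, while the growth rate in the energy inequality is independent of $\lambda$. Second, we show that $u=v-b$ is much smaller in the space-time $L^2$-norm than in the energy norm, as long as the latter lies between a large multiple of $|\lambda|^\alpha$ and a small multiple of $|\lambda|$. In this range, the energy supplied by the flux is negligible. Hence the Poincar\'e map has an invariant ball, and we need no a priori bound for all solutions.

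Several of these ideas have predecessors. Fast rotation is known to give existence for large data on tori and in $\R^3$; see \cite{BMN,CDGG}, and \cite{KoYo,IT,KMT} for stationary and periodic flows. No boundary flux is present there. Our second estimate is a quantitative form, on a moving domain with a no-slip wall, of the relaxation enhancement of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}, which Kiselev and Xu \cite{KX} applied to a nonlinear problem. Its proof uses the splitting of frequencies from the velocity averaging lemma \cite{GLPS}. Flushing a domain by a fast potential flow is the idea of Coron's return method \cite{Coron}.

The plan of the paper is the following. Section 2 contains the precise statements, and Section 3 collects standard tools. The two estimates are proved in Section 4. The solutions are constructed in Section 5.

\section{Main results}
\subsection{Notations and setting}
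\subsubsection{Assumption on the domain}
\begin{assumption}
There are a bounded domain $\wt\Omega\subset\R^3$ with $C^\infty$ boundary and a map $X\in C^\infty(\overline{\wt\Omega}\times\R;\R^3)$, $T$-periodic in $t$, such that each $X(\cdot,t)$ is an orientation preserving diffeomorphism of $\overline{\wt\Omega}$ onto $\overline{\Omega(t)}$. The surface $\Gamma_k(t)$ is the image of a fixed component of $\pt\wt\Omega$. The outer boundary is $\Gamma_0(t)$, and $\Gamma_k(t)$ bounds a hole $D_k(t)$ for $k=1,\dots,K$.
\end{assumption}

\subsubsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega(t))$, and $(u,\varphi)=\int_{\Omega(t)}u\cdot\overline\varphi\,dx$. We put
\[
V(t):=\{u\in H^1_0(\Omega(t))\,;\,\Div u=0\},
\]
and $\wt V$ is the same space on $\wt\Omega$. To a vector field $u$ on $\Omega(t)$, or on $\pt\Omega(t)$, we associate its Piola transform
\[
\wt u(y,t):=J\,(\nabla X)^{-1}\,u\bigl(X(y,t),t\bigr),\qquad J:=\det\nabla X .
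\]
For $T$-periodic fields with $\wt u\in C^1(\R;H^m(\wt\Omega))$ we set
\[
[u]_m:=\sup_t\bigl(\|\wt u(t)\|_{H^m(\wt\Omega)}+\|\pt_t\wt u(t)\|_{H^m(\wt\Omega)}\bigr),
\]
and $[\beta]_{1/2}$ is defined in the same way with $H^{1/2}(\pt\wt\Omega)$. For an interval $I$, let $Q_I:=\bigcup_{t\in I}\Omega(t)\times\{t\}$ and
\[
\|u\|_{\E(I)}^2:=\operatorname*{ess\,sup}_{t\in I}\|u(t)\|_2^2+\int_I\|\nabla u(t)\|_2^2\,dt .
\]
We abbreviate $Q_{(0,T)}$ to $Q_T$. The constants $C,C_0,C_1,\dots$ depend only on $\wt\Omega$, $X$ and $T$.

\subsubsection{Formulation of problem}
Throughout the paper $f$ and $\beta$ are $T$-periodic,
\[
f\in L^2(Q_T),\qquad \wt\beta\in C^1\bigl(\R;H^{1/2}(\pt\wt\Omega)\bigr),
\]
and (G.F.C.) holds for all $t$. We put
\[
B:=1+[\beta]_{1/2},\qquad \|f\|:=\|f\|_{L^2(Q_T)}.
\]
An \emph{extension} of $\beta$ is a $T$-periodic field $b$ with $\wt b\in C^1(\R;H^1(\wt\Omega))$, $\Div b=0$ and $b|_{\pt\Omega(t)}=\beta$.

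Let $\e\in\R^3$ be a unit vector, and let $\A$ be one of the operators
\[
\text{(S)}\quad \A v=\e\cdot\nabla v,\qquad\qquad\text{(R)}\quad \A v=\e\times v .
\]
For $\lambda\in\R$ we consider
\begin{equation}\tag{N-S$_\lambda$}
\begin{cases}
\pt_t v-\Delta v+v\cdot\nabla v+\lambda\A v+\nabla\pi=f,\quad\Div v=0&\text{in }\Omega(t),\\
v=\beta&\text{on }\pt\Omega(t),
\end{cases}
\end{equation}
which reduces to (N-S) when $\lambda=0$.

\begin{definition}
A $T$-periodic field $v$ is a \emph{weak solution} of (N-S$_\lambda$) if $v=b+u$, where $b$ is an extension of $\beta$ and $\wt u\in L^\infty(0,T;L^2(\wt\Omega))\cap L^2(0,T;\wt V)$, and if
\begin{equation}\label{eq:weak}
\int_\R\Bigl\{-(v,\pt_t\varphi)+(\nabla v,\nabla\varphi)+(v\cdot\nabla v+\lambda\A v-f,\varphi)\Bigr\}\,dt=0
\end{equation}
whenever $\wt\varphi\in C^1_0(\R;\wt V)$.
\end{definition}

\subsection{Existence of time periodic solutions}
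Our first two theorems concern the unmodified equations (N-S).

\begin{theorem}\label{thm:S}
There is a constant $C$ with the following property. If $c\in\R^3$ satisfies
\begin{equation}\label{eq:condS}
|c|\ge C B^{288}\bigl(1+\|f\|\bigr),
\end{equation}
then \textup{(N-S)} with the boundary value $\beta+c$ has a $T$-periodic weak solution $v$, and
\[
\|v-c\|_{\E(0,T)}\le C\bigl(B^2|c|^{1/2}+\|f\|\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:short}
Let $\vartheta\in C^1(\R)$ be $T$-periodic with $|\vartheta|\le1$, and let $\vartheta=1$ on some interval of positive length. Then there is $c_*>0$ such that, for every $c\in\R^3$ with $|c|\ge c_*$, \textup{(N-S)} with the boundary value $\beta+\vartheta(t)c$ has a $T$-periodic weak solution.
\end{theorem}

The third theorem concerns rotating fluids.

\begin{theorem}\label{thm:R}
Let $\A v=\e\times v$. There is a constant $C$ with the following property. If
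\begin{equation}\label{eq:condR}
|\lambda|\ge \exp(CB)\bigl(1+\|f\|\bigr),
\end{equation}
then \textup{(N-S$_\lambda$)} has a $T$-periodic weak solution $v$, and
\[
\|v\|_{\E(0,T)}\le\exp(CB)|\lambda|^{3/4}+C\|f\|.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The classes of data and solutions are those of \cite{KOU}, where it is assumed that $\sup_t\|h(t)\|_3$ is less than the reciprocal of the Sobolev constant. Our solutions also satisfy the energy inequality \eqref{eq:EI} below. We have not tried to optimize the exponent in \eqref{eq:condS}.
\item[(b)] Let $O(t)$ be the rotation about $\e$ by the angle $\lambda t/2$. If $v$ is as in Theorem \ref{thm:R}, then $\frac\lambda2\,\e\times x+O(t)v(O(t)^{-1}x,t)$ solves the unmodified equations on $O(t)\Omega(t)$, with the same fluxes. It is $T$-periodic when $\lambda T\in4\pi\mathbb Z$.
\item[(c)] If $|\Omega(t)|$ is constant, we may take for $\beta$ the velocity of the wall. Theorem \ref{thm:R} then gives periodic no-slip flows around impermeable bodies which pulsate with arbitrary amplitude in a fast rotating vessel.
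\end{itemize}
\end{remark}

\subsection{Existence of stationary solutions}
\begin{corollary}\label{cor:steady}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary. Let $f\in L^2(\Omega)$, and let $\beta\in H^{1/2}(\pt\Omega)$ satisfy $\int_{\pt\Omega}\beta\cdot\nu\,dS=0$. Put $B=1+\|\beta\|_{H^{1/2}(\pt\Omega)}$ and $\|f\|=\|f\|_{L^2(\Omega)}$.
\begin{itemize}
\item[(i)] If $c\in\R^3$ satisfies \eqref{eq:condS}, there is a weak solution $v\in H^1(\Omega)$ of
\[
-\Delta v+v\cdot\nabla v+\nabla\pi=f,\qquad\Div v=0,\qquad v|_{\pt\Omega}=\beta+c .
\]
\item[(ii)] If $\lambda$ satisfies \eqref{eq:condR}, there is a weak solution $v\in H^1(\Omega)$ of
\[
-\Delta v+v\cdot\nabla v+\lambda\,\e\times v+\nabla\pi=f,\qquad\Div v=0,\qquad v|_{\pt\Omega}=\beta .
\]
\end{itemize}
\end{corollary}

\section{Preliminaries}
\subsection{Fundamental facts on the transformation}
The Piola transform satisfies
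\[
\Div\wt u=J\,(\Div u)\circ X,\qquad \wt u\cdot\wt\nu\,dS_y=u\cdot\nu\,dS_x ,
\]
where $\wt\nu$ is the outward unit normal to $\pt\wt\Omega$. Thus it preserves solenoidality, tangency to the boundary and the flux through each component, and it maps $V(t)$ onto $\wt V$. By the chain rule, the $L^p$- and $H^m$-norms of $u$ and $\wt u$ are equivalent uniformly in $t$. The Poincar\'e and Sobolev inequalities therefore hold uniformly on $\Omega(t)$. The chain rule also gives
\[
\|\pt_tu(t)\|_2\le C[u]_1 .
\]
If $\wt u$ and $\wt\varphi$ are absolutely continuous in $t$ with values in $H^1$, and $\varphi$ vanishes on the boundary, the transport theorem gives
\begin{equation}\label{eq:transport}
\frac{d}{dt}(u,\varphi)=(\pt_tu,\varphi)+(u,\pt_t\varphi).
\end{equation}
Finally, in both cases (S) and (R), we have $(\A u,\varphi)=-(u,\A\varphi)$ for $u\in H^1$ and $\varphi\in H^1_0$.

\subsection{Vector potentials and boundary layers}
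\begin{lemma}\label{lem:pot}
On each of the following subspaces of $H^{1/2}(\pt\wt\Omega)$ there is a bounded linear map $\gamma\mapsto w\in H^2(\wt\Omega)$ such that $\rot w=\gamma$ on $\pt\wt\Omega$:
\begin{itemize}
\item[(i)] the fields with zero flux through every component of $\pt\wt\Omega$;
\item[(ii)] the fields with $\gamma\cdot\wt\nu=0$. In this case we can take $w\in H^2\cap H^1_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $w\mapsto\rot w|_{\pt\wt\Omega}$ from $H^2(\wt\Omega)$ to this subspace is surjective \cite[Lemma IX.4.1]{Galdi}. As a bounded surjection between Hilbert spaces, it has a bounded right inverse.

(ii) By the trace theorem we can take $w$ with $w=0$ and $\pt w/\pt\wt\nu=\gamma\times\wt\nu$ on $\pt\wt\Omega$. There $\rot w=\wt\nu\times(\gamma\times\wt\nu)=\gamma$.
\end{proof}

Let $d(y)=\operatorname{dist}(y,\pt\wt\Omega)$ and $S_\delta=\{y\in\wt\Omega\,;\,d(y)<\delta\}$. Fix $\delta_0\in(0,1)$ so small that normal coordinates are smooth on $S_{2\delta_0}$. For $0<\delta\le\delta_0$ we have
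\begin{gather}
\|g\|_{L^2(S_\delta)}\le C\delta^{1/2}\|g\|_{H^1(\wt\Omega)},\qquad
\|g\|_{L^3(S_\delta)}\le C\delta^{1/6}\|g\|_{H^1(\wt\Omega)},\label{eq:layer}\\
\|g/d\|_{L^p(S_\delta)}\le C\|\nabla g\|_{L^p(S_\delta)}\qquad\text{for }g\in W^{1,p}_0(\wt\Omega),\ p=2,3,4.\label{eq:Hardy}
\end{gather}
These follow, respectively, from the trace theorem on the level surfaces of $d$, from the embedding $H^1\subset L^6$, and from Hardy's inequality along the normals.

We use Hopf's logarithmic cut-off function. Fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $0<\kappa\le1$, put $\chi_{\delta,\kappa}=\theta(\kappa\log(\delta/d))$. This function vanishes outside $S_\delta$ and equals $1$ where $d\le\delta\exp(-1/\kappa)$. Hence
\begin{equation}\label{eq:cut}
|\nabla\chi_{\delta,\kappa}|\le \frac{C\kappa}{d},\qquad |\nabla^j\chi_{\delta,\kappa}|\le C\exp(j/\kappa)\,\delta^{-j}\quad(j=1,2).
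\end{equation}

\subsection{Potential flows on $\Omega(t)$}
\begin{lemma}\label{lem:Neumann}
Let $q(t)\in H^2(\Omega(t))$ be harmonic with $\pt q/\pt\nu=\beta\cdot\nu$. Then $[\nabla q]_1\le C[\beta]_{1/2}$.
\end{lemma}
\begin{proof}
Put $G=J(\nabla X)^{-1}(\nabla X)^{-\mathsf T}$ and $p=q\circ X$, normalized to have zero mean. The Piola transform of $\nabla q$ is $G\nabla p$. Therefore
\[
\mathcal L(t)p:=\bigl(\Div(G\nabla p),\ G\nabla p\cdot\wt\nu\bigr)=(0,\ \wt\beta\cdot\wt\nu).
\]
By elliptic regularity, $\mathcal L(t)$ is an isomorphism from the functions of zero mean in $H^2(\wt\Omega)$ onto the space
\[
\Bigl\{(g_1,g_2)\in L^2(\wt\Omega)\times H^{1/2}(\pt\wt\Omega)\,;\,\int_{\wt\Omega}g_1\,dy=\int_{\pt\wt\Omega}g_2\,dS\Bigr\},
\]
which does not depend on $t$. Since $\mathcal L(t)$ is periodic and smooth in the operator norm, so is its inverse. This gives the estimate.
\end{proof}

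\section{Effect of the stream and of the rotation}
\subsection{Extension of the boundary data}
We construct an extension on which $\A$ almost vanishes. With a sufficiently large constant $C$, put
\begin{equation}\label{eq:alphaM}
(\alpha,M):=\begin{cases}\bigl(\frac12,\ CB^2\bigr)&\text{in case (S)},\\[2pt] \bigl(\frac34,\ \exp(CB)\bigr)&\text{in case (R)}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:ext}
There is a constant $C_0$ such that, for every $\Lambda\ge C_0B^{12}$, the datum $\beta$ has an extension $b=b_0+b_1$ with
\begin{equation}\label{eq:ext1}
[b_0]_1\le CB,\qquad [b]_1+\sup_t\|b\|_4^2\le M\Lambda^\alpha,
\end{equation}
and such that, for all $t$ and all real $u\in V(t)$,
\begin{gather}
|(u\cdot\nabla u,b_1)|\le\tfrac18\|\nabla u\|_2^2,\label{eq:ext2}\\
|(\A u,b)|\le M\Lambda^{\alpha-1}\|\nabla u\|_2 .\label{eq:ext3}
\end{gather}
If all the fluxes $\mathcal F_k$ vanish, then also
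\begin{equation}\label{eq:ext4}
|(u,b)|\le M\Lambda^{\alpha-1}\|\nabla u\|_2 .
\end{equation}
If $X$ and $\beta$ do not depend on $t$, neither does $b$.
\end{proposition}

\begin{proof}
We take $C_0\ge\delta_0^{-2}$, so that the numbers $\delta$ chosen below are at most $\delta_0$.

\emph{Case} (S). Let $b_0=\nabla q$ be as in Lemma \ref{lem:Neumann}. Then $\wt\beta-\wt b_0$ is tangential on $\pt\wt\Omega$. Let $w$ be its potential from Lemma \ref{lem:pot}\,(ii), so that $\|w\|_{H^2}+\|\pt_tw\|_{H^2}\le CB$. Put
\[
\delta=\Lambda^{-1},\qquad \wt b_1=\rot(\chi_{\delta,1}w).
\]
Then $b=b_0+b_1$ is an extension of $\beta$. The field $\wt b_1$ vanishes outside $S_\delta$, and by \eqref{eq:cut},
\[
|\wt b_1|\le C\Bigl(\frac{|w|}{d}+|\nabla w|\Bigr),\qquad
|\nabla\wt b_1|\le \frac C\delta\Bigl(\frac{|w|}{d}+|\nabla w|\Bigr)+C|\nabla^2w|.
\]
The same bounds hold for $\pt_t\wt b_1$ with $\pt_tw$ in place of $w$. Applying \eqref{eq:Hardy} to $w$ and \eqref{eq:layer} to $\nabla w$, we obtain
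\[
\|b_1\|_2\le CB\delta^{1/2},\quad\|b_1\|_3\le CB\delta^{1/6},\quad\|b_1\|_4\le CB,\quad[b_1]_1\le CB\delta^{-1/2}.
\]
This proves \eqref{eq:ext1}. Since $|(u\cdot\nabla u,b_1)|\le C\|b_1\|_3\|\nabla u\|_2^2$, it also proves \eqref{eq:ext2} when $C_0$ is large. For $u\in V(t)$ we have
\[
(u,b_0)=0,\qquad(\A u,b_0)=-\bigl(u,\nabla(\e\cdot\nabla q)\bigr)=0 .
\]
Hence \eqref{eq:ext3} and \eqref{eq:ext4} follow from the bound for $\|b_1\|_2$.

\emph{Case} (R). We carry the fluxes along columns parallel to the axis. For $k=1,\dots,K$, choose a $T$-periodic function $g_k\in C^\infty(\R^3\times\R)$ with
\[
\operatorname{supp}g_k(\cdot,t)\subset D_k(t),\qquad\int_{\R^3}g_k(x,t)\,dx=1 .
\]
Such a function is obtained by a partition of unity in $t$, because a closed ball in $D_k(t_0)$ stays in $D_k(t)$ for $t$ near $t_0$. For a fixed domain we take $g_k$ independent of $t$. Define
\[
b_0(x,t):=-\e\sum_{k=1}^K\mathcal F_k(t)\int_{-\infty}^0g_k(x+s\e,t)\,ds .
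\]
Then $\Div b_0=-\sum_k\mathcal F_kg_k$ in $\R^3$. Thus $b_0$ is solenoidal in $\Omega(t)$. Since $\nu$ points into the holes, the flux of $b_0$ through $\Gamma_k(t)$ is $\mathcal F_k(t)$ for $k\ge1$, and hence also for $k=0$ by (G.F.C.). Moreover $|\mathcal F_k|+|\mathcal F_k'|\le CB$, so that $[b_0]_1\le CB$. Since $b_0$ is parallel to $\e$, we have
\begin{equation}\label{eq:column}
(\A u,b_0)=0 .
\end{equation}

Let $w$ be the potential of $\wt\beta-\wt b_0$ from Lemma \ref{lem:pot}\,(i). Both $w$ and $\pt_tw$ are bounded by $CB$ in $H^2$, hence in $L^\infty$. Put
\[
\delta=\Lambda^{-1/2},\qquad\wt b_1=\rot(\chi_{\delta,\kappa}w).
\]
Then $b=b_0+b_1$ is an extension of $\beta$, the field $\wt b_1$ vanishes outside $S_\delta$, and
\[
|\wt b_1|\le C\bigl(\kappa B/d+|\nabla w|\bigr).
\]
By \eqref{eq:layer}, \eqref{eq:Hardy} and the Sobolev inequality,
\[
|(u\cdot\nabla u,b_1)|\le\bigl\||u|\,|b_1|\bigr\|_2\|\nabla u\|_2\le CB(\kappa+\delta^{1/6})\|\nabla u\|_2^2 .
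\]
We choose $\kappa$ to be a small constant multiple of $1/B$ and $C_0$ to be large. Then \eqref{eq:ext2} holds. Next,
\[
\int_{\Omega(t)}|u|\,|b_1|\,dx\le C\|\wt u/d\|_{L^2(S_\delta)}\|d\,\wt b_1\|_{L^2(S_\delta)}\le CB\delta^{1/2}\|\nabla u\|_2 .
\]
Together with \eqref{eq:column}, this gives \eqref{eq:ext3}. It also gives \eqref{eq:ext4}, because $b_0=0$ when the fluxes vanish. Finally, \eqref{eq:cut} and $|S_\delta|\le C\delta$ yield
\[
[b_1]_1\le CB\exp(2/\kappa)\,\delta^{-3/2},\qquad\|b_1\|_4\le CB\exp(1/\kappa)\,\delta^{-3/4},
\]
which proves \eqref{eq:ext1}.
\end{proof}

\subsection{Test fields close to plane waves}
Let $\wt\psi_1,\wt\psi_2,\dots$ be an $L^2$-orthonormal basis of real eigenfunctions of the Stokes operator on $\wt\Omega$, with eigenvalues $\mu_1\le\mu_2\le\cdots$. For $N\ge1$, let $W_N$ be the complex linear span of those $\wt\psi_j$ for which $\mu_j\le N^{72}$.

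\begin{lemma}\label{lem:test}
There is a constant $N_0\ge1$ such that the following holds for $N\ge N_0$. Let $E(x)=a\exp(i\xi\cdot x)$, where $\xi\in\R^3$, $|\xi|\le N$, $a\in\mathbb C^3$, $|a|=1$ and $a\cdot\xi=0$. Then there is a $T$-periodic field $\varphi$ with $\wt\varphi\in C^1(\R;W_N)$ such that $[\varphi]_2\le CN^{65}$ and
\begin{equation}\label{eq:test}
|(u,\varphi-E)|+|(\A u,\varphi-E)|\le CN^{-7}\|\nabla u\|_2
\end{equation}
for all $t$ and all real $u\in V(t)$.
\end{lemma}
\begin{proof}
We have $[E]_1\le CN^2$. Since $E$ is solenoidal in the whole of $\R^3$, its flux through every $\Gamma_k(t)$ vanishes. We apply Proposition \ref{prop:ext} with $\Lambda=N^{36}$ to the traces of the real and imaginary parts of $N^{-2}E$. For these data $B\le C$, so this is allowed when $N_0$ is large. As $\alpha\le3/4$, we obtain an extension $b$ of $E|_{\pt\Omega(t)}$ with
\[
[b]_1\le CN^{29},\qquad|(u,b)|+|(\A u,b)|\le CN^{-7}\|\nabla u\|_2 .
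\]
The field $\varphi_0=E-b$ is solenoidal, vanishes on the boundary, and satisfies $[\varphi_0]_1\le CN^{29}$.

Let $\wt\varphi$ be the $L^2$-orthogonal projection of $\wt\varphi_0$ onto $W_N$. The eigenfunction expansion and the $H^2$-regularity of the Stokes operator give
\[
\|\varphi-\varphi_0\|_2\le CN^{-36}[\varphi_0]_1\le CN^{-7},\qquad[\varphi]_2\le CN^{36}[\varphi_0]_1\le CN^{65}.
\]
Since $\varphi-E=(\varphi-\varphi_0)-b$ and $\|u\|_2+\|\A u\|_2\le C\|\nabla u\|_2$, we obtain \eqref{eq:test}.
\end{proof}

\subsection{Estimate of the space-time $L^2$-norm}
\begin{theorem}\label{thm:L2}
Let $N\ge N_0$ and $\lambda\ne0$, and let $I$ be an open interval of length at most $T$. Let $u$ be a real field with $\wt u\in L^\infty(I;L^2(\wt\Omega))\cap L^2(I;\wt V)$, and let $g\in L^2(I)$. Suppose that, whenever $\wt\varphi\in C^1(\overline I;W_N)$, the function $(u,\varphi)$ is absolutely continuous and
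\begin{equation}\label{eq:hyp}
\Bigl|\frac d{dt}(u,\varphi)-(u,\pt_t\varphi)+\lambda(\A u,\varphi)\Bigr|\le g(t)\|\wt\varphi(t)\|_{H^2(\wt\Omega)}\quad\text{a.e. in }I.
\end{equation}
Then
\begin{equation}\label{eq:L2}
\|u\|_{L^2(Q_I)}\le\frac CN\|u\|_{\E(I)}+\frac{CN^{70}}{|\lambda|}\bigl(\|u\|_{\E(I)}+\|g\|_{L^2(I)}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $H=\|u\|_{\E(I)}+\|g\|_{L^2(I)}$.

\emph{Step 1. Extension by zero.} Choose $\zeta\in C^1_0(I;[0,1])$ with $|\zeta'|\le CN^2$, such that $\zeta=1$ except on a subset of $I$ of measure at most $N^{-2}$. If $|I|\le N^{-2}$, we take $\zeta=0$. Then
\[
\|(1-\zeta)u\|_{L^2(Q_I)}\le N^{-1}\|u\|_{\E(I)} .
\]
It therefore suffices to estimate the zero extension $U$ of $\zeta u$. By the boundary condition, $U\in L^2(\R;H^1(\R^3))$ and $\Div U=0$. Moreover $U$ is supported in $D\times I$, where $D$ is a fixed ball containing every $\overline{\Omega(t)}$. We write
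\[
\widehat U(\xi,\tau)=\iint U(x,t)\exp(-i\xi\cdot x-i\tau t)\,dx\,dt .
\]

\emph{Step 2. An equation for each Fourier mode.} Let $0<|\xi|\le N$ and $n=\xi/|\xi|$. The complex plane $\{a\in\mathbb C^3\,;\,a\cdot\xi=0\}$ has an orthonormal basis $a_+,a_-$ with $n\times a_\pm=\pm ia_\pm$. Put
\[
E_\pm=a_\pm\exp(i\xi\cdot x),\qquad y_\pm(t)=(u(t),E_\pm).
\]
Since the zero extension of $u$ is solenoidal, its Fourier transform in $x$ equals $y_+a_++y_-a_-$ at $\xi$. Hence
\[
|\widehat U(\xi,\tau)|^2=|Y_+(\xi,\tau)|^2+|Y_-(\xi,\tau)|^2,
\]
where $Y_\pm$ is the Fourier transform in $t$ of $\zeta y_\pm$. Furthermore,
\begin{equation}\label{eq:symbol}
(\A u,E_\pm)=i\sigma_\pm y_\pm,\qquad
\sigma_\pm(\xi):=\begin{cases}\e\cdot\xi&\text{in case (S)},\\ \pm\,\e\cdot n&\text{in case (R)}.\end{cases}
\end{equation}
In case (S) this is an integration by parts. In case (R) it holds because $\e\times a-(\e\cdot n)\,n\times a$ is parallel to $n$ whenever $a\cdot n=0$. In both cases $|\sigma_\pm|\le N$.

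We fix a sign and drop it from the notation. Let $\varphi$ be the field given by Lemma \ref{lem:test} for $E$, and put $z=(u,\varphi)$. By \eqref{eq:test} and \eqref{eq:symbol},
\[
|z-y|\le CN^{-7}\|\nabla u\|_2,\qquad|(\A u,\varphi)-i\sigma z|\le CN^{-6}\|\nabla u\|_2 .
\]
In particular $|z|\le C\|\nabla u\|_2$. Using \eqref{eq:hyp} and $[\varphi]_2\le CN^{65}$, we find that
\[
r:=(\zeta z)'+i\lambda\sigma\,\zeta z
\]
satisfies
\[
\|r\|_{L^2(\R)}\le C|\lambda|N^{-6}\|u\|_{\E(I)}+CN^{65}H .
\]
The Fourier transform of $r$ is $i(\tau+\lambda\sigma)$ times that of $\zeta z$. Hence, for $0<\rho\le1$,
\begin{equation}\label{eq:nonres}
\Bigl(\int_{|\tau+\lambda\sigma_\pm(\xi)|\ge\rho|\lambda|}|Y_\pm(\xi,\tau)|^2\,d\tau\Bigr)^{1/2}
\le\frac C\rho\Bigl(N^{-6}\|u\|_{\E(I)}+\frac{N^{65}}{|\lambda|}H\Bigr).
\end{equation}

\emph{Step 3. The resonant frequencies.} For each $\tau\in\R$, the set
\[
Z_\pm(\tau):=\{\xi\,;\,0<|\xi|\le N,\ |\tau+\lambda\sigma_\pm(\xi)|<\rho|\lambda|\}
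\]
has measure at most $C\rho N^3$. Indeed, in case (S) it lies in a slab of width $2\rho$. In case (R) the direction $n$ is confined to a spherical zone of area at most $4\pi\rho$.

Since $U$ is supported in $D\times I$, the Schwarz inequality in $x$ and Plancherel's theorem in $t$ give
\[
\int_\R\sup_\xi|\widehat U(\xi,\tau)|^2\,d\tau\le2\pi|D|\,\|U\|^2_{L^2(\R^4)} .
\]
Consequently,
\[
\sum_\pm\int_\R\int_{Z_\pm(\tau)}|Y_\pm|^2\,d\xi\,d\tau\le C\rho N^3\|\widehat U\|_{L^2(\R^4)}^2 .
\]
We choose $\rho$ to be a small constant multiple of $N^{-3}$, so that the right hand side is at most $\frac12\|\widehat U\|^2_{L^2(\R^4)}$.

\emph{Step 4. Conclusion.} The region $|\xi|>N$ contributes at most $CN^{-2}\|u\|_{\E(I)}^2$ to $\|\widehat U\|_{L^2(\R^4)}^2$. For the non-resonant part of $|\xi|\le N$, we square \eqref{eq:nonres} and integrate in $\xi$. After absorbing the resonant part, we obtain
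\[
\|U\|_{L^2(\R^4)}\le\frac CN\|u\|_{\E(I)}+CN^{9/2}\Bigl(N^{-6}\|u\|_{\E(I)}+\frac{N^{65}}{|\lambda|}H\Bigr),
\]
which implies \eqref{eq:L2}.
\end{proof}

\section{Construction of time periodic solutions}
To treat the three theorems together, we replace $\lambda$ in (N-S$_\lambda$) by $\lambda\vartheta(t)$. Here $\vartheta$ is as in Theorem \ref{thm:short}, and $\vartheta\equiv1$ for the other results. After a shift of time we may assume that $\vartheta=1$ on $[0,T_0]$, where $0<T_0\le T$.

\subsection{The Galerkin approximation}
Let $|\lambda|\ge C_0B^{12}$, and let $b$ be the extension of Proposition \ref{prop:ext} with $\Lambda=|\lambda|$. The field $u=v-b$ is driven by the force
\[
\langle F(t),\varphi\rangle:=(f-\pt_tb,\varphi)-(\nabla b,\nabla\varphi)+(b\cdot\nabla\varphi,b)+\lambda\vartheta\,(\A\varphi,b),\qquad\varphi\in V(t).
\]
Let $\|F(t)\|_*$ be its dual norm with respect to $\|\nabla\varphi\|_2$. By \eqref{eq:ext1} and \eqref{eq:ext3}, there is a constant $C_1$ such that
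\begin{equation}\label{eq:P}
1+\|b\|_{\E(0,T)}+\Bigl(\int_0^T\|F\|_*^2\,dt\Bigr)^{1/2}\le P:=C_1\bigl(M|\lambda|^\alpha+\|f\|\bigr).
\end{equation}

Let $\psi_j(t)\in V(t)$ be the field whose Piola transform is $\wt\psi_j$, and let $V_m(t)$ be the real span of $\psi_1(t),\dots,\psi_m(t)$. We seek $u(t)\in V_m(t)$ such that
\begin{multline}\label{eq:Galerkin}
(\pt_tu,\varphi)+(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)+\lambda\vartheta\,(\A u,\varphi)\\
+s\,(b\cdot\nabla u+u\cdot\nabla b,\varphi)=s\,\langle F,\varphi\rangle\qquad\text{for all }\varphi\in V_m(t).
\end{multline}
The parameter $s\in[0,1]$ is needed only for Corollary \ref{cor:steady}; otherwise $s=1$. This is a $T$-periodic system of ordinary differential equations with a positive definite mass matrix, a quadratic nonlinearity and an $L^2$ source. Its solutions are unique and depend continuously on $u(0)$.

Taking $\varphi=u$ and using \eqref{eq:transport}, we get
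\begin{equation}\label{eq:EE}
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=s\,(u\cdot\nabla u,b)+s\,\langle F,u\rangle .
\end{equation}
The part $b_1$ is handled by \eqref{eq:ext2}. For $b_0$ we use \eqref{eq:ext1}:
\begin{align*}
|(u\cdot\nabla u,b_0)|\le\|u\|_3\|\nabla u\|_2\|b_0\|_6&\le CB\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}\\
&\le\tfrac18\|\nabla u\|_2^2+CB^4\|u\|_2^2 .
\end{align*}
Hence
\begin{equation}\label{eq:energy}
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C_2B^4\|u\|_2^2+2\|F\|_*^2 .
\end{equation}
In particular, $u$ exists for all $t\ge0$. Note that the coefficient $C_2B^4$ does not depend on $\lambda$.

Next, let $\wt\varphi$ be a $C^1$ function of $t$ with values in the complex span of $\wt\psi_1,\dots,\wt\psi_m$. We have
\begin{gather*}
|(u\cdot\nabla u,\varphi)|+|(b\cdot\nabla u,\varphi)|\le(\|u\|_2+\|b\|_2)\|\nabla u\|_2\|\varphi\|_\infty,\\
|(u\cdot\nabla b,\varphi)|\le\|u\|_6\|\nabla\varphi\|_3\|b\|_2 ,
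\end{gather*}
the latter after an integration by parts. Thus \eqref{eq:transport} and \eqref{eq:Galerkin} give
\begin{equation}\label{eq:g1}
\Bigl|\frac d{dt}(u,\varphi)-(u,\pt_t\varphi)+\lambda\vartheta\,(\A u,\varphi)\Bigr|\le g(t)\|\wt\varphi\|_{H^2(\wt\Omega)},
\end{equation}
where
\begin{equation}\label{eq:g2}
g:=C\bigl(1+\|u\|_2+\|b\|_2\bigr)\|\nabla u\|_2+C\|F\|_* .
\end{equation}

\subsection{Invariant balls}
\begin{proposition}\label{prop:ball}
There is a constant $C_3\ge N_0$ with the following property. Let $0<\gamma\le\frac12$ and $N:=C_3\gamma^{-1}\bigl(B^2+T_0^{-1/2}\bigr)$. Suppose that $m\ge\dim W_N$ and
\begin{equation}\label{eq:window}
2P/\gamma\le R\le|\lambda|N^{-71}.
\end{equation}
Then, for every $s\in[0,1]$, each solution of \eqref{eq:Galerkin} with $\|u(0)\|_2\le R$ satisfies
\[
\|u\|_{\E(0,T_0)}\le2R,\qquad\|u(T_0)\|_2\le\gamma R .
\]
\end{proposition}
\begin{proof}
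Suppose that $\|u\|_{\E(0,t)}\le2R$ for some $t\in(0,T_0]$. By \eqref{eq:P}, \eqref{eq:g2} and $R\ge P\ge1$, we have $\|g\|_{L^2(0,t)}\le CR^2$. Since $\vartheta=1$ on $(0,t)$, \eqref{eq:g1} allows us to apply Theorem \ref{thm:L2}. With \eqref{eq:window}, it yields
\[
\Bigl(\int_0^t\|u\|_2^2\,dt'\Bigr)^{1/2}\le\frac{CR}N+\frac{CN^{70}R^2}{|\lambda|}\le\frac{CR}N .
\]
We fix $C_3$ so large that this implies
\begin{equation}\label{eq:small}
\Bigl(C_2B^4+\frac1{T_0}\Bigr)\int_0^t\|u\|_2^2\,dt'\le\frac{\gamma^2R^2}2 .
\end{equation}
By \eqref{eq:window} we also have $2P^2\le\gamma^2R^2/2$. Integrating \eqref{eq:energy}, we find
\[
\|u\|^2_{\E(0,t)}\le2(1+\gamma^2)R^2\le\tfrac52R^2<(2R)^2 .
\]
The function $t\mapsto\|u\|_{\E(0,t)}$ is continuous and tends to $\|u(0)\|_2\le R$ as $t\to0$. Therefore it stays below $2R$ up to $t=T_0$, and \eqref{eq:small} holds with $t=T_0$.

Finally, choose $t_1\in(0,T_0)$ with $\|u(t_1)\|_2^2\le T_0^{-1}\int_0^{T_0}\|u\|_2^2\,dt$. Integrating \eqref{eq:energy} over $(t_1,T_0)$, we obtain
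\[
\|u(T_0)\|_2^2\le\Bigl(C_2B^4+\frac1{T_0}\Bigr)\int_0^{T_0}\|u\|_2^2\,dt+2P^2\le\gamma^2R^2 .\qedhere
\]
\end{proof}

\subsection{Passage to the limit}
The following compactness argument is standard; compare \cite{MT,KOU}.

\begin{lemma}\label{lem:limit}
Suppose that, for all large $m$, \eqref{eq:Galerkin} with $s=1$ has a $T$-periodic solution $u_m$ with $\|u_m\|_{\E(0,T)}\le A$. Then there is a $T$-periodic field $u$ with $\wt u\in L^2(0,T;\wt V)$ and $\|u\|_{\E(0,T)}\le A$, such that $v=b+u$ satisfies \eqref{eq:weak} with $\lambda\vartheta$ in place of $\lambda$. Moreover, for almost all $t_1<t_2$,
\begin{equation}\label{eq:EI}
\frac12\|u(t_2)\|_2^2+\int_{t_1}^{t_2}\|\nabla u\|_2^2\,dt\le\frac12\|u(t_1)\|_2^2+\int_{t_1}^{t_2}\bigl\{(u\cdot\nabla u,b)+\langle F,u\rangle\bigr\}\,dt .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:g1} and \eqref{eq:g2}, the functions $(u_m,\psi_j)$ are bounded in $H^1(0,T)$ for each $j$. Along a subsequence they converge uniformly for every $j$, and $\wt u_m$ converges weakly in $L^2(0,T;\wt V)$ to some $\wt u$.

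For every $\varepsilon>0$ there is an integer $\ell$ such that
\[
\|w\|_2\le\varepsilon\|\nabla w\|_2+\ell\sum_{j\le\ell}|(w,\psi_j(t))|\qquad\text{for all }t\in[0,T],\ w\in V(t).
\]
Otherwise, Rellich's theorem would produce a time $t$ and a nonzero $w\in V(t)$ orthogonal to every $\psi_j(t)$, although these fields are total in $V(t)$. Applying the inequality to $u_m-u_{m'}$, we see that $\wt u_m\to\wt u$ in $L^2(0,T;L^2(\wt\Omega))$. By interpolation the convergence also holds in $L^2(0,T;L^3(\wt\Omega))$.

We can now pass to the limit in \eqref{eq:Galerkin} for test fields $\sum_{j\le\ell}\eta_j(t)\psi_j(t)$ with $\eta_j\in C^1_0(\R)$. Their transforms are dense in $C^1_0(\R;\wt V)$, and \eqref{eq:weak} follows by \eqref{eq:transport}. Along a further subsequence, $\|u_m(t)\|_2\to\|u(t)\|_2$ for almost every $t$. Hence \eqref{eq:EI} follows from \eqref{eq:EE} by weak lower semicontinuity.
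\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{thm:S} and \ref{thm:R}]
For Theorem \ref{thm:S} we write $c=\lambda\e$ and use case (S). For Theorem \ref{thm:R} we use case (R). Take $\vartheta\equiv1$, $T_0=T$, $\gamma=\frac12$ and $R=4P$ in Proposition \ref{prop:ball}. Then $N\le CB^2$, so \eqref{eq:window} holds as soon as
\[
CB^{142}\bigl(M|\lambda|^\alpha+\|f\|\bigr)\le|\lambda| .
\]
In view of \eqref{eq:alphaM}, this inequality and the condition $|\lambda|\ge C_0B^{12}$ follow from \eqref{eq:condS} or \eqref{eq:condR}, respectively, if the constants there are large enough.

For $m\ge\dim W_N$, the continuous map $u(0)\mapsto u(T)$ sends the closed $L^2$-ball of radius $R$ in $V_m(0)=V_m(T)$ into itself. Brouwer's theorem gives a $T$-periodic solution $u_m$ with $\|u_m\|_{\E(0,T)}\le8P$. By Lemma \ref{lem:limit}, (N-S$_\lambda$) has a $T$-periodic weak solution $v$ with $\|v\|_{\E(0,T)}\le9P$.

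In case (R) this is Theorem \ref{thm:R}. In case (S), the field $v+c$ is a weak solution of (N-S) with the boundary value $\beta+c$, which proves Theorem \ref{thm:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We use case (S) with $c=\lambda\e$. By \eqref{eq:energy} and Gronwall's inequality, there is $L\ge1$, independent of $\lambda$ and $m$, such that
\[
\sup_{T_0\le t\le T}\|u(t)\|_2+\Bigl(\int_{T_0}^T\|\nabla u\|_2^2\,dt\Bigr)^{1/2}\le L\bigl(\|u(T_0)\|_2+P\bigr).
\]
Take $\gamma=1/(2L)$ and $R=2P/\gamma$. Then $N$ does not depend on $\lambda$, while $R=O(|\lambda|^{1/2})$. So \eqref{eq:window} holds for all large $|\lambda|$. If $\|u(0)\|_2\le R$, Proposition \ref{prop:ball} gives
\[
\|u(T)\|_2\le L(\gamma R+P)=\tfrac34R ,
\]
together with a bound for $\|u\|_{\E(0,T)}$ which is independent of $m$. Brouwer's theorem and Lemma \ref{lem:limit} provide a periodic solution $v$ of the equation with the additional term $\vartheta(t)\,c\cdot\nabla v$. Since $\vartheta'(t)c$ is a gradient, $v+\vartheta(t)c$ is a weak solution of (N-S) with the boundary value $\beta+\vartheta(t)c$.
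\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steady}]
Take $X(y,t)=y$ and $T=1$, and let $R=4P$ as in the proof of Theorems \ref{thm:S} and \ref{thm:R}. Then $b$, $F$ and $V_m$ do not depend on $t$. The system \eqref{eq:Galerkin} takes the form $u'+\mathcal G_s(u)=0$, where $\mathcal G_s:V_m\to V_m$ is continuous in $(s,u)$.

A zero of $\mathcal G_s$ is a constant solution of \eqref{eq:Galerkin}. By Proposition \ref{prop:ball}, for $m\ge\dim W_N$ no zero lies on the sphere $\|u\|_2=R$, for any $s\in[0,1]$. On this sphere $(\mathcal G_0(u),u)=\|\nabla u\|_2^2>0$. Hence $\mathcal G_0$, and therefore $\mathcal G_1$, has Brouwer degree one on the ball $\|u\|_2<R$.

So $\mathcal G_1$ has a zero $u_m$ in this ball, and $\|\nabla u_m\|_2\le2R$ by Proposition \ref{prop:ball}. A subsequence converges weakly in $H^1_0(\Omega)$ and strongly in $L^4(\Omega)$ to some $u$, and we can pass to the limit in the equation. Then $b+u+c$ is the solution in (i), and $b+u$ is the solution in (ii).
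\end{proof}

\begin{thebibliography}{99}
\bibitem{Amick} C.~J. Amick, Existence of solutions to the nonhomogeneous steady Navier-Stokes equations, Indiana Univ. Math. J. 33 (1984).
\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier-Stokes equations for resonant domains, Indiana Univ. Math. J. 48 (1999).
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v{s}, Diffusion and mixing in fluid flow, Ann. of Math. 168 (2008).
\bibitem{Coron} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, J. Math. Pures Appl. 75 (1996).
\bibitem{FM} H. Fujita and H. Morimoto, A remark on the existence of the Navier-Stokes flow with non-vanishing outflow condition, GAKUTO Internat. Ser. Math. Sci. Appl. 10 (1997).
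\bibitem{Galdi} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, Math. Ann. 117 (1941).
\bibitem{IT} T. Iwabuchi and R. Takada, Time periodic solutions to the Navier-Stokes equations in the rotational framework, J. Evol. Equ. 12 (2012).
\bibitem{KOU} H. Kanno, T. Okabe and E. Ushikoshi, Helmholtz-Weyl decomposition on a time dependent domain for time periodic Navier-Stokes flows with large flux, arXiv:2310.05068.
\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. 222 (2016).
\bibitem{KoYo} P. Konieczny and T. Yoneda, On dispersive effect of the Coriolis force for the stationary Navier-Stokes equations, J. Differential Equations 250 (2011).
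\bibitem{KPR} M.~V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier-Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015).
\bibitem{KMT} H. Kozono, Y. Mashiko and R. Takada, Existence of periodic solutions and their asymptotic stability to the Navier-Stokes equations with the Coriolis force, J. Evol. Equ. 14 (2014).
\bibitem{KY} H. Kozono and T. Yanagisawa, Leray's problem on the stationary Navier-Stokes equations with inhomogeneous boundary data, Math. Z. 262 (2009).
\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933).
\bibitem{MT} T. Miyakawa and Y. Teramoto, Existence and periodicity of weak solutions of the Navier-Stokes equations in a time dependent domain, Hiroshima Math. J. 12 (1982).
\bibitem{Mo71} H. Morimoto, On existence of periodic weak solutions of the Navier-Stokes equations in regions with periodically moving boundaries, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 18 (1971/72).
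\bibitem{Mo09} H. Morimoto, Time periodic Navier-Stokes flow with nonhomogeneous boundary condition, J. Math. Sci. Univ. Tokyo 16 (2009).
\bibitem{MU} H. Morimoto and S. Ukai, Perturbation of the Navier-Stokes flow in an annular domain with the non-vanishing outflow condition, J. Math. Sci. Univ. Tokyo 3 (1996).
\bibitem{Okabe} T. Okabe, Periodic solutions of the Navier-Stokes equations with the inhomogeneous time-dependent boundary data under the general flux condition, J. Evol. Equ. 11 (2011).
\bibitem{Zhang} Z. Zhang, Leray's problem for the stationary Navier-Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains, arXiv:2611.29707.
\end{thebibliography}
\end{document}
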